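\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Bout}{\widehat{B}}

\title{The Bayes Risk of Combinatorial Selection:\\
A Constant Approximation for Matroids and Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A laboratory must advance $k$ out of $n$ treatments, or an engineer must choose
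a spanning tree of links. The quality of each candidate is unknown and can be
learned only from noisy samples, each of which has a price. The classical
Bayesian objective is the \emph{risk}: the expected amount spent on samples
plus the expected shortfall of the chosen solution from the best one. The
optimal policy is given by a dynamic program of exponential size. Procedures
in use are heuristic or have asymptotic guarantees.

We give a polynomial-time policy whose risk is at most $13.5$ times the
optimum. The guarantee holds for all independent priors, all Markovian
observation models, all prices, and all matroid constraints. It extends to
valuated matroids, and hence to gross substitutes valuations. If the loss is
instead a fixed penalty for missing the best solution, a simpler policy is a
$13$-approximation. For the intersection of two partition matroids, no constant
approximation of the risk is possible under the Unique Games Conjecture.
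\end{abstract}

\section{Introduction}

Imagine that we must put one of $n$ designs into production. We have a prior
belief about the quality $\theta_i$ of each design, and we can refine it by
running simulations. A run costs money and its result is noisy. We would like
to spend little and still end up with a design that is nearly the best.

This is \emph{ranking and selection}, a problem that goes back to the
1950s~\cite{Bec54,Che59}. In its sequential Bayesian form we sample adaptively,
stop when we wish, and choose a design $j$ so as to minimize
\[
 \E\Big[\text{total price of the samples}+\max_i\theta_i-\theta_j\Big].
\]
With one unknown design and one known standard this is an optimal stopping
problem. With more designs, no index policy is optimal in general~\cite{HRTS12},
and the one-design solution has served as a source of
heuristics~\cite{CF12,HRTS12}. The difficulty grows if we must choose $k$
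designs, or a spanning tree, since the worth of a sample then depends on the
exchanges that other samples might open up. Is there an efficient policy that
is always within a constant factor of the Bayes-optimal one?

We show that there is, for every matroid. The constant does not depend on the
number of elements, the priors, the noise, or the prices.

\subsection{Risk Minimization}

We describe the feasible solutions by a valuated matroid, which also allows a
known non-additive term in their value.

\begin{defn}[Valuated matroid~\cite{DW90}]
Let $h:2^V\to\R\cup\{-\infty\}$, and call the sets of finite value
\emph{bases}. Then $h$ is a \emph{valuated matroid} if it has a basis and, for
all bases $X,Y$ and all $i\in X\setminus Y$, some $j\in Y\setminus X$ satisfies
\begin{equation}\label{eq:exchange}
 h(X)+h(Y)\le h(X-i+j)+h(Y+i-j).
\end{equation}
\end{defn}

An ordinary matroid is the case where $h=0$ on all bases. For $w\in\R^V$ put
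\[
 \val_w(B)=h(B)+\sum_{i\in B}w_i,\qquad G(w)=\max_B\val_w(B).
\]
The function $\val_w$ also satisfies \eqref{eq:exchange}. Given one basis and a
value oracle for $h$, a greedy algorithm maximizes it~\cite{DW90}.

Each of the $n$ elements $i\in V$ has an unknown integrable value $\theta_i$
and a Markov chain whose state records what we know about it. \emph{Sampling}
$i$ in a non-terminal state $x$ costs $c(x)$ and moves it to a random state
$x'$. The chain reaches a terminal state within a bounded number of steps, and
$\theta_i$ is drawn from a distribution attached to that state. Prices lie
between two positive constants. Different elements are independent. For
example, a state may be a Beta or Gaussian posterior together with a sample
count that is capped at an arbitrary number. A single exact probe is a chain of
length one.

\medskip
\noindent\textbf{Risk Minimization}\quad Adaptively sample elements, stop, and
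output a basis $\Bout$ so as to minimize the \emph{risk}
\[
 \E\big[\cost+G(\theta)-\val_\theta(\Bout)\big],
\]
where $\cost$ is the total price paid. The output may contain elements that
were never sampled. We write $\OPT$ for the least risk of any policy.

\begin{theorem}\label{thm:main}
Risk minimization over any valuated matroid has a randomized policy with risk
at most $13.5\cdot\OPT$. If the chains are finite and given explicitly, the
policy runs in polynomial time.\footnote{We count the generation of an
exponential random variable as one step. The bound on the risk does not need
finite state spaces.}
\end{theorem}

The theorem covers the selection of $k$ alternatives, of spanning trees, and of
bundles under gross substitutes valuations. It also gives a constant
approximation for certifying a minimum spanning tree with arbitrary independent
discrete weights (Section~\ref{sec:applications}). It does not extend to two
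matroid constraints, under a standard assumption
(Appendix~\ref{sec:hardness}).

\medskip
\noindent\textbf{\emph{Remark:}} Minimizing the risk is the same as maximizing
the utility $\E[\val_\theta(\Bout)-\cost]$, but approximations of the utility
do not bound the risk. For instance, adding a large constant to all values
makes it nearly optimal for the utility to take no samples, and leaves every
risk unchanged.

\subsection{Basis Identification}

The other classical criterion is the probability of an incorrect selection. Let
$B(w)$ be the optimal basis for $w$, with ties broken by a fixed infinitesimal
perturbation of $w$.

\medskip
\noindent\textbf{Basis Identification}\quad Given a penalty $\lambda>0$,
minimize $\E[\cost]+\lambda\Pr[\Bout\ne B(\theta)]$.

\begin{theorem}\label{thm:identify}
Basis identification over any valuated matroid has a $13$-approximation. If
the penalty is instead $\lambda\,|\Bout\setminus B(\theta)|$, there is a
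$6$-approximation. In expectation, each policy uses
$O(1+n^2\lambda/c_{\min})$ posterior draws and runs of the greedy algorithm,
where $c_{\min}$ is a lower bound on the prices.
\end{theorem}

\subsection{Our Techniques}

We combine two lower bounds on $\OPT$. The first folds the price of sampling an
element into a \emph{surrogate} value. The gap between the best true value and
the best surrogate value is at most $\OPT$. This gap can pay for any sample that
would be worth taking, with constant probability, against the surrogates of the
other elements. Our policy takes such samples at once.

The second bound uses \emph{entry fees}. Suppose that we can attach a fee to
each element so that nobody who pays these fees, on top of the prices, gains by
sampling further. We then sample each element at a rate that spends its fee
once per unit of time. At any moment, either the optimal policy has a risk
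comparable to our current regret, or we are spending on samples that it also
buys. This is useful when the fees sum to a constant times our regret.

Neither bound suffices alone (Appendices~\ref{sec:ex1} and~\ref{sec:ex2}). Our
main structural result is that one of them always applies. If we cannot find a
sample of the first kind, then there is a basis in which every element is
unlikely to be threatened by any of its exchange partners. In such a state the
surrogate regret is, up to a constant, a sum of terms that involve only two
elements each. These terms supply the fees.

\subsection{Related Work}

Chick, Li and Hong~\cite{CLH26} review selection with priced samples. Well-known
procedures include the knowledge gradient~\cite{FPD08}, those of Chick and
Frazier~\cite{CF12}, and the blinkered policy of Hay et al.~\cite{HRTS12}, who
evaluate it experimentally by the risk above. For Bayesian selection of one
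arm, there are asymptotic guarantees~\cite{Rus20,KAKQ21} and bounds that are
tight up to logarithmic factors for Gaussian models~\cite{JKY24}. Work on
combinatorial pure exploration bounds the number of samples in terms of the
gaps of a fixed instance~\cite{CLKLC14,CGL16}. We know of no published
constant-factor guarantee for the Bayes risk of selecting a matroid basis from
noisy samples.

Bounding a costly search by a cost-free problem on surrogate values is the
method of Kleinberg, Waggoner and Weyl~\cite{KWW16} and, for combinatorial
problems, of Singla~\cite{Sin18}. The surrogates that we need encode Whittle's
integral~\cite{Whi80,BS13}. They were developed for optional inspection by
Scully and Doval~\cite{SD24} and for general processes on matroids by Chawla et
al.~\cite{CCHS24}. The construction and the lower bound in
Section~\ref{sec:surrogates} come from this line of work, whose approximation
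results concern the utility or the total cost of a solution.

For a single source of information, Ma and Tzamos~\cite{MT23} stop when the
integral of the reciprocal of the current loss reaches one. Our clocks use this
change of time, with the spending divided among elements as in the primal-dual
algorithm for vertex cover~\cite{BE81}. Blanc, Lange and Tan~\cite{BLT21} pay for
exact queries in proportion to influences. Theorem~\ref{thm:identify} uses this
idea together with the hybrid argument of O'Donnell et al.~\cite{OSSS05}.
Comparing the optimal bases for the upper and lower ends of intervals is a
preprocessing step of Megow, Mei{\ss}ner and Skutella~\cite{MMS17}. Our
estimates for simultaneous exchanges are variants of Murota's upper-bound and
unique-max lemmas~\cite{Mur96}.

\paragraph{Organization}
Section~\ref{sec:bounds} develops the two lower bounds.
Section~\ref{sec:policy} proves Theorem~\ref{thm:main}, and
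Section~\ref{sec:applications} gives applications.
Section~\ref{sec:identify} proves Theorem~\ref{thm:identify}.

\section{Two Bounds on the Optimal Risk}\label{sec:bounds}

A joint state $s$ lists the states of all elements, and $s_0$ is the initial
one. Let $m_i=\E[\theta_i\mid s]$ and let $c_i$ be the price of the next sample
of $i$. We suppress the dependence on $s$ when it is clear. The least expected
regret of stopping at $s$ is
\[
 \rho(s)=\E[G(\theta)\mid s]-G(m).
\]
Since $m$ is a martingale and $G$ is convex, no sample increases $\rho$ in
expectation. Every policy takes a bounded number of samples, so optional
stopping applies throughout.

An element that lies in all bases or in none does not affect the loss, and we
remove it. For every remaining element, define its \emph{threshold}
\[
 y_i(w)=\max_{B\not\ni i}\val_w(B)-\max_{B\ni i}\big(\val_w(B)-w_i\big).
\]
This does not depend on $w_i$, and neither does $G(w)-\max\{w_i,y_i(w)\}$. If
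$w_i>y_i(w)$, then every optimal basis contains $i$.

\subsection{Surrogates}\label{sec:surrogates}

Consider one element in state $x$, with mean $m(x)$, against a known
alternative of value $y$. The optimal utility is
\begin{equation}\label{eq:bellman}
 \phi_x(y)=\max\big\{m(x),\ y,\ \E[\phi_{x'}(y)]-c(x)\big\},
\end{equation}
where the last option is absent if $x$ is terminal. By induction, $\phi_x$ is
convex and is at most $\E[\max\{\theta_i,y\}\mid x]$. For large $|y|$ this
expectation exceeds $\max\{m(x),y\}$ by less than $c(x)$, and hence
$\phi_x(y)=\max\{m(x),y\}$. The right derivative of $\phi_x$ is therefore the
distribution function of a bounded random variable.

\begin{defn}[Surrogate]
The \emph{surrogate} $W_x$ is a random variable with this distribution. Thus
$\E[\max\{W_x,y\}]=\phi_x(y)$ for all $y$, and $\E[W_x]=m(x)$. Let
$[\ell_x,u_x]$ be the smallest closed interval containing its support.
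\end{defn}

At a terminal state the surrogate is constant.

\begin{lemma}\label{lem:one}
Let $x$ be non-terminal.
\begin{enumerate}
\item[(a)] If $\psi$ is convex with slopes in $[0,1]$, then
$0\le\E[\psi(W_{x'})]-\E[\psi(W_x)]\le c(x)$.
\item[(b)] If $\ell_x<u_x$ and $y\in[\ell_x,u_x]$, then this difference equals
$c(x)$ for $\psi(w)=\max\{w,y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta(y)=\E[\phi_{x'}(y)]-\phi_x(y)$. Equation~\eqref{eq:bellman} gives
$\Delta(y)\le c(x)$. Each of its three options is at most $\E[\phi_{x'}(y)]$,
so $\Delta(y)\ge0$. Any $\psi$ as in (a) can be written as
\[
 \psi(w)=\psi(0)+bw+\int\big(\max\{w,y\}-\max\{0,y\}\big)\,d\nu(y)
\]
for a nonnegative measure $\nu$ of mass at most one. Since $W_x$ and $W_{x'}$
have the same overall mean, the difference in (a) is $\int\Delta\,d\nu$.

For $\ell_x<y<u_x$ we have $\E[\max\{W_x,y\}]>\max\{m(x),y\}$. So the last
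option in \eqref{eq:bellman} is the maximum, and $\Delta(y)=c(x)$. Continuity
extends this to the endpoints.
\end{proof}

At a joint state $s$, let $W=(W_i)_{i\in V}$ consist of independent surrogates,
with intervals $[\ell_i,u_i]$. Define the potential $U(s)=\E[G(W)]$. The
\emph{activity} of $i$ is
\[
 a_i=\Pr\big[\ell_i\le y_i(W)\le u_i\big]\quad\text{if }\ell_i<u_i,
 \qquad\text{and}\qquad a_i=0\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:potential}
Sampling $i$ increases $U$ in expectation by at least $a_ic_i$ and at most
$c_i$. Moreover,
\[
 G(m)\le U(s)\le\E[G(\theta)\mid s]
 \qquad\text{and}\qquad
 \E[G(\theta)]-U(s_0)\le\OPT.
\]
\end{lemma}

\begin{proof}
Condition on the other surrogates. Then $G$ is $\max\{w_i,y_i(W)\}$ plus a
constant, and Lemma~\ref{lem:one} gives the first statement. Jensen's
inequality gives $G(m)\le U(s)$. Sampling everything to the end does not
decrease $U$ in expectation, and at the end $U=G(m)\le\E[G(\theta)\mid s]$.
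This gives the upper bound on $U$. Finally, a policy that stops at $s'$ has
\[
 \E[\val_\theta(\Bout)-\cost]\le\E[U(s')-\cost]\le U(s_0).\qedhere
\]
\end{proof}

\subsection{Entry Fees}

The second bound applies to any nonnegative function $\loss$ of the output and
$\theta$. For a policy started at $s$, let $A$ be the random set of elements
that it samples at least once. For fees $p\in\R_{\ge0}^V$, write
$p(A)=\sum_{i\in A}p_i$. Fix $\gamma\in\{0,1\}$ and a nonnegative function $R$
on states that no sample increases in expectation.

\begin{defn}[Protecting fees]
Fees $p$ \emph{protect} $R$ at $s$ if every policy started at $s$ satisfies
\begin{equation}\label{eq:protect}
 \E\big[p(A)+\gamma\cdot\cost+\loss\big]\ge R(s).
\end{equation}
\end{defn}

A \emph{clock policy} runs during an artificial time interval $[0,T]$. It may
take samples instantaneously. Whenever it waits in a state, it chooses fees $p$
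that protect $R$ there, and it samples each non-terminal $i$ when an
independent exponential clock of rate $p_i/c_i$ rings. Let $s_t$ be its state
after all samples at time $t$, and let $p^t$ be its fees. The expected price of
the clock samples is $\int_0^T\E[p^t(V)]\,dt$.

\begin{lemma}\label{lem:clock}
For a clock policy let $I=\int_0^T\E[R(s_t)]\,dt$. Then $\E[R(s_T)]\le I/T$,
and every policy $\pi$ satisfies
\[
 I\le(1+\gamma T)\,\E[\cost(\pi)]+T\,\E[\loss(\pi)].
\]
\end{lemma}

\begin{proof}
The first statement holds because $\E[R(s_t)]$ is non-increasing.

Draw $\theta$ and the full trajectories of all chains in advance. Run the clock
policy and $\pi$ on them with independent coins. Let $A_t$ be the set of
elements that $\pi$ samples more often in total than the clock policy has by
time $t$.

Condition on the history of the clock policy at time $t$. From $s_t$ we can
replay $\pi$, answering from this history when possible and buying a sample
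otherwise. By the Markov property, the replay is a valid policy started at
$s_t$. It samples exactly the elements of $A_t$, pays at most $\cost(\pi)$, and
has the same output as $\pi$. Averaging \eqref{eq:protect} over histories gives
\[
 \E[R(s_t)]\le\E[p^t(A_t)]+\gamma\,\E[\cost(\pi)]+\E[\loss(\pi)].
\]

Next, condition on the trajectories and on the coins of $\pi$. This does not
affect the rates of the clocks. Therefore $\int_0^T\E[p^t(A_t)]\,dt$ is the
expected price of those clock samples that $\pi$ also buys, which is at most
$\E[\cost(\pi)]$. Integrating the last display completes the proof.
\end{proof}

\section{Designing a Policy for Risk Minimization}\label{sec:policy}

In this section $\loss=G(\theta)-\val_\theta(\Bout)$, $R=\rho$, and $\gamma=1$.

\subsection{Settled States and the Policy}

At a state $s$, the \emph{reference basis} $B$ maximizes $\val_u$ and, subject
to that, maximizes $\val_\ell$. A \emph{swap} is a pair $e\in B$, $f\notin B$
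such that $B-e+f$ is a basis. For a swap define
\[
 \delta_{ef}=h(B-e+f)-h(B),\qquad g_{ef}(w)=w_f+\delta_{ef}-w_e.
\]
Thus $g_{ef}(w)$ is the gain from the swap under values $w$. The choice of $B$
ensures that
\begin{equation}\tag{S0}
 u_f+\delta_{ef}\le u_e\quad\text{for every swap }(e,f).
\end{equation}

\begin{defn}[Settled state]
A state is \emph{settled} if the following conditions hold.
\begin{enumerate}
\item[(S1)] $\ell_f+\delta_{ef}\le\ell_e$ for every swap $(e,f)$.
\item[(S2)] For each $f\notin B$,\quad
$\Pr[\,u_f+\delta_{ef}\le W_e\text{ for all swaps }(e,f)\,]\ge3/4$.
\item[(S3)] For each $e\in B$,\quad
$\Pr[\,W_f+\delta_{ef}\le\ell_e\text{ for all swaps }(e,f)\,]\ge3/4$.
\end{enumerate}
In a settled state let $r_{ef}=\E[g_{ef}(W)^+]$. The fee $p_i$ is the sum of
$r_{ef}$ over the swaps that involve $i$.
\end{defn}

The next two lemmas say that one of our two bounds is available in every state.
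Put $\kappa=4\big(1+\ln\frac43\big)<5.16$.

\begin{lemma}\label{lem:unsettled}
In an unsettled state we can find a nonzero vector $z\ge0$, supported on
non-terminal elements, with $\sum_iz_i\le\kappa\sum_iz_ia_i$.
\end{lemma}

\begin{lemma}\label{lem:settled}
In a settled state, $B$ maximizes $\val_m$, the fees $p$ protect $\rho$, and
$p(V)\le\frac{32}9\rho(s)$.
\end{lemma}

\begin{algorithm}[h]
\caption{Risk minimization}\label{alg:main}
\begin{algorithmic}[1]
\State Set the time to $0$.
\State While the state is unsettled, find $z$ by Lemma~\ref{lem:unsettled} and
take a \emph{forced} sample of one element, choosing $i$ with probability
proportional to $z_i/c_i$. No time passes.\label{step:forced}
\State Start a clock of rate $p_i/c_i$ for each non-terminal element $i$.
\State If some clock rings before time $1/2$, advance to the first ring, sample
that element, and return to Step~\ref{step:forced}. Otherwise output the
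reference basis.
\end{algorithmic}
\end{algorithm}

We deduce the theorem first, and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z=\sum_iz_i/c_i$. A forced sample has expected price $\sum_iz_i/Z$. By
Lemma~\ref{lem:potential} it increases $U$ in expectation by at least
$\sum_iz_ia_i/Z$. Clock samples do not decrease $U$ in expectation. Hence the
expected price of all forced samples is at most
\[
 \kappa\big(\E[U(s_{1/2})]-U(s_0)\big)
 \le\kappa\big(\E[G(\theta)]-U(s_0)\big)\le\kappa\cdot\OPT.
\]
By Lemma~\ref{lem:settled}, Algorithm~\ref{alg:main} is a clock policy with
$T=1/2$. Lemma~\ref{lem:clock} gives $I\le\frac32\OPT$. The clock samples cost
at most $\frac{32}9I$ in expectation, and the expected regret of the output is
$\E[\rho(s_{1/2})]\le2I$. The risk is therefore at most
\[
 \Big(\kappa+\frac32\Big(\frac{32}9+2\Big)\Big)\OPT
 =\Big(\kappa+\frac{25}3\Big)\OPT\le13.5\cdot\OPT.
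\]

For finite chains we compute the piecewise linear functions $\phi_x$ backwards
from \eqref{eq:bellman}. A breakpoint of $\phi_x$ is $\ell_x$, $u_x$, or a
breakpoint at a successor of $x$. So a chain has at most two distinct
breakpoints per state in total. Each linear piece is the payoff of a
deterministic Markov stopping rule, and thus has polynomial bit length. This
gives all surrogate distributions explicitly. The greedy algorithm finds $B$
from the weights $(1-\varepsilon)u+\varepsilon\ell$ with $\varepsilon$
infinitesimal. The probabilities in (S2) and (S3) are products, each $r_{ef}$
involves two variables, and the vector $z$ constructed below is explicit. The
policy never needs to compute $U$, $\rho$, or an activity.
\end{proof}

\subsection{Consequences of the Exchange Property}

For $f\notin B$, let $C_f$ consist of $f$ and all $e$ such that $(e,f)$ is a
swap. Set $\delta_{ff}=0$.

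\begin{claim}\label{clm:circuit}
For every $w$ and every $i\in C_f$ there is $j\in C_f-i$ with
\[
 y_i(w)-\delta_{if}\ge w_j-\delta_{jf}.
\]
It can be chosen so that, if $j=f$ and $w_i>y_i(w)$, then also
$y_f(w)\le w_i-\delta_{if}$.
\end{claim}

\begin{proof}
Let $X$ maximize $\val_w$ among the bases containing $i$. Apply
\eqref{eq:exchange} to $X$ and $B+f-i$. We get $j\in C_f\setminus X$ with
\[
 h(X-i+j)\ge h(X)+\delta_{if}-\delta_{jf}.
\]
The first inequality follows from
$y_i(w)\ge\val_w(X-i+j)-\val_w(X)+w_i$. If $w_i>y_i(w)$, then $X$ is optimal
among all bases. For $j=f$ we then have
$y_f(w)\le\val_w(X)-\val_w(X-i+f)+w_f\le w_i-\delta_{if}$.
\end{proof}

\begin{claim}\label{clm:upper}
For every $w$, we have $G(w)\le\val_w(B)+\sum_{(e,f)}g_{ef}(w)^+$.
\end{claim}

\begin{proof}
Let $X\ne B$ be a basis and let $f\in X\setminus B$. The exchange property
gives $e\in B\setminus X$ with $\val_w(X)\le\val_w(X-f+e)+g_{ef}(w)$. Repeat
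until $B$ is reached. Each $f$ is used at most once.
\end{proof}

\paragraph{Duality}
The function $X\mapsto h(V\setminus X)$ is also a valuated matroid. Pass to it,
negate all values, and replace $B$ by $V\setminus B$. This negates thresholds
and intervals, so it preserves activities. It interchanges the two ends of
each swap and keeps $\delta_{ef}$. Consequently it interchanges (S0) with (S1),
and (S2) with (S3).

Claim~\ref{clm:circuit} with $i=f$ gives
$y_f(W)\ge\min_e(\ell_e-\delta_{ef})$, where $e$ ranges over $C_f-f$. From this
and its dual we get, with probability one,
\begin{equation}\label{eq:onesided}
 y_f(W)\ge\ell_f\ \text{ for }f\notin B\text{ under (S1)},\qquad
 y_e(W)\le u_e\ \text{ for }e\in B\text{ under (S0)}.
\end{equation}

\subsection{Finding a Forced Sample}

\begin{proof}[Proof of Lemma~\ref{lem:unsettled}]
First suppose that (S1) fails for a swap involving $f\notin B$. Choose
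$e\in C_f$ to minimize $\ell_e-\delta_{ef}$. Then $e\ne f$ and
$\ell_e<\ell_f+\delta_{ef}$. Claim~\ref{clm:circuit} gives $y_e(W)\ge\ell_e$,
and \eqref{eq:onesided} gives $y_e(W)\le u_e$. Also,
$\ell_e<u_f+\delta_{ef}\le u_e$ by (S0). Thus $a_e=1$, and we take $z$ to be
the indicator vector of $e$.

Now suppose that (S1) holds. By duality we may assume that (S2) fails for some
$f$. List $C_f-f$ as $e_1,e_2,\ldots$ in non-decreasing order of
$\ell_e-\delta_{ef}$. Call $e$ \emph{low} if $W_e-\delta_{ef}<u_f$. If $e$ is
low with positive probability, then
\[
 \ell_f+\delta_{ef}\le\ell_e<u_f+\delta_{ef}\le u_e.
\]
In that case both $e$ and $f$ have intervals of positive length, so they are
non-terminal. By \eqref{eq:onesided}, their activities are
$a_e=\Pr[y_e(W)\ge\ell_e]$ and $a_f=\Pr[y_f(W)\le u_f]$.

We claim that
\begin{equation}\label{eq:witness}
 \text{if $e$ is the first low element of the list, then }
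 y_e(W)\ge\ell_e\ \text{ or }\ y_f(W)\le u_f.
\end{equation}
Every other listed element $e'$ has
$W_{e'}-\delta_{e'f}\ge\ell_e-\delta_{ef}$. For earlier elements this holds
because they are not low, and for later ones it follows from the order. Suppose
that $y_e(W)<\ell_e$. Then $W_e>y_e(W)$, and the element $j$ given by
Claim~\ref{clm:circuit} for $i=e$ satisfies
$W_j-\delta_{jf}<\ell_e-\delta_{ef}$. Hence $j=f$, and the claim yields
$y_f(W)\le W_e-\delta_{ef}<u_f$. This proves \eqref{eq:witness}.

Since (S2) fails, there is a first index $k$ with
$\prod_{j\le k}\Pr[e_j\text{ is not low}]\le3/4$. For $j<k$, \emph{mark} $e_j$
whenever it is low. When $e_k$ is low, mark it according to an independent
coin. Choose the bias of this coin so that the marking probabilities $q_j$
satisfy $\prod_{j\le k}(1-q_j)=3/4$. Then $\sum_{j\le k}q_j\le\ln\frac43$.

Some element is marked with probability $1/4$. When this happens, the first
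marked element is also the first low one. The mark of $e_j$ is independent of
$y_{e_j}(W)$, which depends only on the other surrogates. So
\eqref{eq:witness} and a union bound give
\[
 \frac14\le a_f+\sum_{j\le k}q_ja_{e_j}.
\]
Take $z_f=1$, take $z_{e_j}=q_j$ for $j\le k$, and let $z$ be zero elsewhere.
Its entries sum to at most $1+\ln\frac43=\kappa/4$.
\end{proof}

\subsection{Fees in a Settled State}

Fix a settled state $s$. The following three claims prove
Lemma~\ref{lem:settled}.

\begin{claim}\label{clm:mean}
Every swap has $g_{ef}(m)\le0$, and hence $\val_m(B)=G(m)$.
\end{claim}

\begin{proof}
The inequality is immediate if $u_f+\delta_{ef}\le\ell_e$. Otherwise (S3) and
(S2) give
\[
 m_f+\delta_{ef}\le\tfrac34\ell_e+\tfrac14(u_f+\delta_{ef})
 \le\tfrac14\ell_e+\tfrac34(u_f+\delta_{ef})\le m_e.
\]
Claim~\ref{clm:upper} now shows that $B$ is optimal for $m$.
\end{proof}

Swaps can compete with each other, so in general their gains do not add up. In
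a settled state, a profitable swap has no competitor with constant probability.

\begin{claim}\label{clm:total}
$p(V)=2\sum_{(e,f)}r_{ef}\le\frac{32}9\rho(s)$.
\end{claim}

\begin{proof}
Call a swap $(e,f)$ \emph{isolated} if $u_f+\delta_{e'f}\le W_{e'}$ for all
swaps $(e',f)$ with $e'\ne e$, and $W_{f'}+\delta_{ef'}\le\ell_e$ for all swaps
$(e,f')$ with $f'\ne f$. These two conditions involve disjoint sets of
surrogates, and neither involves $W_e$ or $W_f$. So isolation has probability
at least $9/16$ and is independent of $g_{ef}(W)$.

Fix $W$, and let $(e_1,f_1),\ldots,(e_k,f_k)$ be the isolated swaps of positive
gain. Any other swap that shares an element with one of these has non-positive
gain. In particular, the $e_t$ are distinct. We construct bases
$X_0=B,X_1,\ldots,X_k$ with $B\setminus X_t\subseteq\{e_1,\ldots,e_t\}$.

Given $X_{t-1}$, which contains $e_t$, apply the exchange property to it and
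$B-e_t+f_t$. This gives $j\in B-e_t+f_t$ such that $X_t=X_{t-1}-e_t+j$
satisfies
\[
 \val_W(X_t)\ge\val_W(X_{t-1})+\val_W(B-e_t+f_t)-\val_W(B+f_t-j).
\]
Either $j=f_t$, or $(j,f_t)$ is a swap of non-positive gain. In both cases
$\val_W(B+f_t-j)\le\val_W(B)$, so this step gains at least $g_{e_tf_t}(W)$.

Thus $G(W)-\val_W(B)\ge\sum_tg_{e_tf_t}(W)$. Taking expectations, and using
Claim~\ref{clm:mean} and Lemma~\ref{lem:potential},
\[
 \frac9{16}\sum_{(e,f)}r_{ef}\le U(s)-G(m)\le\rho(s).\qedhere
\]
\end{proof}

It remains to show that the fees remove all profit from sampling. We prove
this in a game where a fee reveals the surrogate exactly, and then show that a
real policy does no better.

\begin{claim}\label{clm:protect}
Every policy started at $s$ has $\E[\val_\theta(\Bout)-\cost-p(A)]\le G(m)$.
Equivalently, $p$ protects $\rho$ at $s$.
\end{claim}

\begin{proof}
In the auxiliary game, a player adaptively opens elements. Opening $i$ costs
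$p_i$ and reveals $W_i$. On stopping with opened set $A$, the player receives
$G(\bar W)$, where $\bar W_i=W_i$ for $i\in A$ and $\bar W_i=m_i$ otherwise.
Note that $\bar W$ is the conditional mean of $W$ given the player's
observations.

Fix a swap $(e,f)$, and let $O$ be the event that $e$ or $f$ is opened. The
player sees neither $W_e$ nor $W_f$ until $O$ occurs, so $O$ is independent of
this pair. Outside $O$ we have $g_{ef}(\bar W)\le0$ by Claim~\ref{clm:mean}.
Conditional Jensen's inequality therefore gives
\[
 \E[g_{ef}(\bar W)^+]\le\E[\mathbf 1_O\,g_{ef}(W)^+]
 \le r_{ef}\big(\Pr[e\in A]+\Pr[f\in A]\big).
\]
Sum over swaps and apply Claim~\ref{clm:upper}. We get
$\E[G(\bar W)]\le\val_m(B)+\E[p(A)]$. So the value of the game is at most
$G(m)$.

Let $J_A(w_A)$ be the optimal continuation value of the game after seeing $w_A$
on $A$:
\[
 J_A(w_A)=\max\Big\{G(w_A,m_{V\setminus A}),\
 \max_{i\notin A}\big(\E[J_{A+i}(w_A,W_i)]-p_i\big)\Big\}.
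\]
In each coordinate, $G$ is convex with slopes in $[0,1]$. Expectations and
maxima preserve this property, so every $J_A$ has it.

Now run a real policy from $s$. Let $A$ be the set it has sampled so far, and
let $\Psi=\E[J_A(W'_A)]$, where $W'$ consists of independent surrogates for the
\emph{current} states. Initially $\Psi=J_\emptyset\le G(m)$.

Just before the first sample of $i$, add $i$ to $A$. Its state is still the one
in $s$, so the recurrence shows that $\Psi$ increases by at most $p_i$. Each
sample of an element $i\in A$ increases $\Psi$ in expectation by at most its
price. This is Lemma~\ref{lem:one}(a), applied after conditioning on the other
surrogates. Hence $\Psi-\cost-p(A)$ is a supermartingale. If the policy stops
with posterior means $m'$, then
\[
 \Psi\ge\E[G(W'_A,m_{V\setminus A})]\ge G(m')\ge\val_{m'}(\Bout).
\]
Since $\E[\val_{m'}(\Bout)]=\E[\val_\theta(\Bout)]$, the claim follows.
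\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Subsets, Trees, and Gross Substitutes}

The uniform matroid gives the selection of the best $k$ out of $n$
alternatives. The graphic matroid gives maximum spanning trees, and also
minimum spanning trees once the values are negated.

More generally, let $v$ be a known gross substitutes valuation, and suppose that
a bundle $S\subseteq V$ is worth $v(S)+\sum_{i\in S}\theta_i$. Here $\theta_i$
may be an unknown quality or the negative of an unknown purchase price. Add $n$
dummy elements of known value zero, and let $h(B)=v(B\cap V)$ on sets of size
$n$. This is a valuated matroid~\cite{FY03,Mur03}, so Theorem~\ref{thm:main}
applies to the choice of a bundle. An example is hiring for several positions
when the fit of each candidate to each position is known, but a candidate's
ability is learned through noisy interviews.

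\subsection{Certifying an Optimal Basis}

Suppose that terminal states reveal the values, and that we must output a basis
that is optimal with certainty. We wish to minimize the expected price. For
spanning trees with binary weights and unit prices, Diwan et al.~\cite{DHKS26}
give a constant approximation on simple planar graphs and ask for a non-trivial
approximation on general graphs. This is a limiting case of risk minimization.

\begin{corollary}
For any matroid and any explicit finite chains that end by revealing the
values, certifying an optimal basis has a polynomial-time $13.5$-approximation.
\end{corollary}

\begin{proof}
Every nonzero conditional expected regret of a basis is at least $2^{-L}$, for
some $L$ polynomial in the input size. Scale the values so that every such
regret exceeds the largest possible total price. Run Algorithm~\ref{alg:main}.
Its output is certified exactly when no swap has a positive gain for values
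that are still possible, which is easy to test. If it is not certified, sample
everything and output an optimal basis. The extra price is at most the
conditional regret of the first output. So the expected price is at most
$13.5\cdot\OPT$. Any certifying policy has regret zero, and therefore pays at
least $\OPT$ in expectation.
\end{proof}

\section{Basis Identification}\label{sec:identify}

For Theorem~\ref{thm:identify} the clocks suffice. Let $d(X,Y)=|X\setminus Y|$,
which is a metric on bases. Fix a state $s$ and let $\theta,\theta'$ be
independent draws from its posterior. Define
\[
 q_i=\Pr[i\in B(\theta)],\qquad v_i=q_i(1-q_i),\qquad
 H=\sum_iv_i=\E\big[d(B(\theta),B(\theta'))\big].
\]
As $H$ is a concave function of the martingale $q$, no sample increases it in
expectation.

\subsection{Bounding the Effect of the Sampled Elements}

\begin{lemma}\label{lem:influence}
Resampling coordinate $i$ of $\theta$ moves $B(\theta)$ by distance at most
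one, and moves it with probability at most $2v_i$.
\end{lemma}

\begin{proof}
Fix the other coordinates. After the perturbation that breaks ties, let $X$ be
the best basis containing $i$ and $Y$ the best basis avoiding $i$. Neither
depends on $\theta_i$. Apply \eqref{eq:exchange} to the perturbed values. The
basis $X-i+j$ is no better than $Y$, and $Y+i-j$ is no better than $X$. Equality
must hold in both, so $X-i+j=Y$.

If $Q$ is the conditional probability that $i\in B(\theta)$ given the other
coordinates, then the basis moves with probability $\E[2Q(1-Q)]\le2v_i$.
\end{proof}

The next lemma is the hybrid argument of~\cite{OSSS05}.

\begin{lemma}\label{lem:hybrid}
For any policy started at $s$, the pair $(\Bout,\theta)$ can be coupled with a
posterior draw $\theta'$ that is independent of $\Bout$, so that
$\E[d(B(\theta),B(\theta'))]\le2\,\E\big[\sum_{i\in A}v_i\big]$.
\end{lemma}

\begin{proof}
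Reveal the whole trajectory and the value of an element when it is first
sampled. The policy becomes a randomized decision tree on independent
coordinates, which queries $i_1,\ldots,i_k$. Draw $\theta'$ independently. Let
$\xi^t$ agree with $\theta$ on $i_{t+1},\ldots,i_k$ and with $\theta'$
elsewhere. Then $\xi^k=\theta'$, and $(\Bout,\xi^0)$ has the same law as
$(\Bout,\theta)$.

Condition on the coins and the first $t-1$ answers, and suppose that the next
query is $i$. The vector $\xi^{t-1}$ still has the posterior product law. Indeed,
each later query reveals a fresh coordinate of $\theta$, and every other
coordinate is taken from $\theta'$. Moreover, $\xi^{t-1}$ is independent of
$\theta'_i$, and $\xi^t$ is obtained by putting $\theta'_i$ in coordinate $i$.
By Lemma~\ref{lem:influence}, this step moves the basis by at most $2v_i$ in
expectation. Summing over the steps proves the lemma, with $\xi^0$ in the role
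of $\theta$.
\end{proof}

\subsection{The Policies}

\begin{proof}[Proof of Theorem~\ref{thm:identify}]
Both policies are clock policies with $T=1$ and $\gamma=0$. At the end they
output the optimal basis for a fresh posterior draw. Once the fees are shown
to protect $R$, Lemma~\ref{lem:clock} bounds $I$ by the optimal value of the
objective.

For a fixed basis $X$, let $D=d(X,B(\theta'))$. The triangle inequality gives
$\E[D]\ge H/2$. The Efron--Stein inequality and Lemma~\ref{lem:influence} give
$\mathrm{Var}(D)\le\frac12\sum_i2v_i=H$.

\emph{Penalty per wrong element.} Take $R=\lambda H/2$ and $p_i=2\lambda v_i$.
Lemma~\ref{lem:hybrid} and the triangle inequality give
\[
 \E[\loss+p(A)]\ge\lambda\,\E[d(\Bout,B(\theta'))]\ge R.
\]
The fees sum to $4R$ and the output has expected loss $2R(s_1)$. The total is
at most $6I$.

\emph{Penalty for any error.} Take $R=\lambda H/(4+H)$ and
$p_i=8\lambda v_i/(4+H)$. Since $R$ is concave and increasing in $H$, no sample
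increases it in expectation. To check \eqref{eq:protect} we may assume $H>0$.
Put $K=1+H/4$ and $\eta=H/(2\E[D])\le1$. For $x\ge0$ we have
$\min\{x,K\}\ge\eta x-\eta^2x^2/(4K)$. Therefore
\[
 \E[\min\{D,K\}]\ge\frac H2-\frac{H^2/4+H}{4K}=\frac H4.
\]
This holds for every fixed $X$, and hence for $X=\Bout$ in the coupling of
Lemma~\ref{lem:hybrid}. In that coupling,
\[
 \min\{d(\Bout,B(\theta')),K\}
 \le K\cdot\mathbf 1[\Bout\ne B(\theta)]+d(B(\theta),B(\theta')).
\]
Taking expectations and multiplying by $\lambda/K$ gives
$R\le\E[\loss+p(A)]$. The fees sum to $8R$. The output has expected loss at
most $\lambda\min\{1,H\}\le5R$ at the final state. The total is at most $13I$.

\emph{Implementation.} Run a clock of rate $2\lambda/c_i$ for each $i$. When it
rings, take two posterior draws and accept if
$i\in B(\theta)\setminus B(\theta')$. This has probability $v_i$, which is all
that the first policy needs. The second also needs an independent coin of bias
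$4/(4+H)$. To generate it, repeat the following round. With probability
$4/(4+n)$, accept. Otherwise choose $j$ uniformly, toss a coin of bias $v_j$,
and reject if it succeeds. Acceptance and rejection have odds $4:H$, and the
expected number of rounds is $O(n)$. The expected number of rings is at most
$2n\lambda/c_{\min}$.
\end{proof}

\noindent\textbf{\emph{Remark:}} Suppose that some policy has expected price at
most $C$ and error probability at most $\delta$. With $\lambda=C/\delta$ we
have $I\le2C$. So the second policy has expected price at most $16C$ and error
probability at most $10\delta$.

\appendix
\section{Examples and Hardness}

\subsection{Why the surrogate bound is not enough}\label{sec:ex1}

We select one of two elements with values in $\{0,1\}$ and means
$1-\varepsilon$ and $\varepsilon$, where $\varepsilon\le1/4$. An exact probe
costs $c=\varepsilon^2$. Stopping at once has regret at least $\varepsilon^2$,
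so $\OPT=c$. The surrogate $W_1$ is $c/\varepsilon$ with probability
$\varepsilon$, and $1-c/(1-\varepsilon)$ otherwise. The surrogate $W_2$ has the
law of $1-W_1$. Thus
\[
 \E[G(\theta)]-U(s_0)=\varepsilon^2-\varepsilon^2(1-2c/\varepsilon)
 =2\varepsilon\cdot\OPT.
\]

\subsection{Why entry fees are not enough}\label{sec:ex2}

We select one of $n$ independent fair bits, and an exact probe costs $1/n^2$.
Here $\rho(s_0)=\frac12-2^{-n}$. Given any fees of constant total, probe the
$\lceil\log_2n\rceil$ elements with the smallest fees and select the best of
them. The fees, the prices, and the regret sum to $O(\log n/n)$. So for large
$n$ these fees do not protect $\rho$.

\subsection{Hardness for two matroid constraints}\label{sec:hardness}

The perfect matchings of a bipartite graph are the common bases of two
partition matroids. Define risk minimization for them in the same way, with
additive edge values.

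\begin{theorem}
Assume the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
Then risk minimization over bipartite perfect matchings has no polynomial-time
constant approximation, even with exact probes of unit price.
\end{theorem}

\begin{proof}
Under the conjecture, minimum feedback arc set is NP-hard to approximate within
any constant~\cite{GHMRC11}. Take a loopless digraph with $k$ vertices, $M\ge2$
arcs, and a minimum feedback arc set of size $F\ge1$. Let $\varepsilon=1/M^2$
and $\Lambda=M\varepsilon^{-k}$.

Make a left and a right copy of each vertex, joined by an edge of known value
zero. Call this matching the \emph{diagonal}. An arc $(a,b)$ becomes an edge
from the left copy of $a$ to the right copy of $b$. Its value is $\Lambda$ with
probability $\varepsilon$ and $-k\Lambda$ otherwise. Perfect matchings
correspond to collections of vertex-disjoint directed cycles.

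One policy probes a minimum feedback arc set. If all its arcs are negative, the
diagonal is optimal. Otherwise, which has probability at most $1/M$, the policy
probes everything. Hence $\OPT\le F+1\le2F$.

Suppose that a policy stops after seeing only negative arcs, and that the
unprobed arcs contain a cycle. If it outputs the diagonal, its conditional
expected regret is at least $\varepsilon^k\Lambda=M$. Any other output contains
an arc that is negative with conditional probability at least $1/2$, so its
regret is at least $\Lambda/2\ge M$.

Now simulate an $\alpha$-approximate policy, answering that every probed arc is
negative. Return the probed arcs if they form a feedback arc set, and all arcs
otherwise. For each choice of the policy's coins, a real run follows this
transcript with probability at least $1-M\varepsilon\ge1/2$. Conditioned on
that, its risk is at least the size of the set we return. The expected size of
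this set is therefore at most $2\alpha\cdot\OPT\le4\alpha F$.
\end{proof}

\end{document}
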